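\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mai}{\mathbf{i}}
\newcommand{\surf}{\mathbf{S}}
\newcommand{\surfp}{\mathbf{S}^{\odot}}
\newcommand{\sop}{\mathbf{S}^{\odot}_{\Delta}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\UUh}{\widehat{\mathcal{U}}}
\DeclareMathOperator{\FQuad}{FQuad}
\DeclareMathOperator{\SBr}{SBr}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\conf}{conf}
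\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wind}{wind}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak}

\title[FQuad: Abel--Jacobi map and plane sections]
{Framed quadratic differentials: Abel--Jacobi map and plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Qiu's theorem that the fundamental group of the
moduli space of framed quadratic differentials on a marked surface with
punctures is the kernel of the Abel--Jacobi map on the surface braid group.
We apply Zariski's theorem on plane sections to two families of linear
systems, one over Teichm\"uller space and one over the universal cover of a
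Jacobian. No triangulations, group presentations or categories are needed.

The proof covers every surface except the unpunctured torus with one boundary
component and one marked point. We show that the theorem is false for this
surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

%=========================================================
\section{Introduction}
%=========================================================
\subsection{Topology of framed moduli spaces}\

\topic{Fundamental groups}
The fundamental group of a stratum of differentials is best understood when
many of the zeros are simple. King--Qiu \cite{KQ} treated quadratic
differentials with simple zeros and poles of order at least three, and
Qiu \cite{Q} allowed double poles as well. Salter \cite{Sa} treated
holomorphic abelian differentials with many simple zeros. The recent work of
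Chen--Huang--Qiu--Yu \cite{CHQY1,CHQY2} shows that such strata need not be
aspherical.

\topic{The Abel--Jacobi sequence}
Let $\sop$ be a decorated marked surface with punctures (DMSp), as recalled
in \S\ref{sec:DMSp}. Its decorations, punctures and boundary components stand
for the simple zeros, double poles and higher order poles of a quadratic
differential. Along a loop in the moduli space $\FQuad(\surfp)$ of framed
differentials the zeros trace a braid, and the strands of a braid add up to a
homology class. This gives homomorphisms
\[
  \pi_1\FQuad(\surfp)\xrightarrow{\ \Xi\ }\SBr(\sop)
  \xrightarrow{\ \AJ\ }H_1(\surf).
\]
We call $\sop$ the \emph{exceptional torus} if it has genus one, one boundary
component, one marked point and no punctures. Our aim is a simple proof of
the main theorem of \cite{Q}.

\begin{theorem}\label{thm:1}
Let $\sop$ be any DMSp other than the exceptional torus. Then
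$\FQuad(\surfp)$ is connected and the sequence
\[
  1\to\pi_1\FQuad(\surfp)\xrightarrow{\ \Xi\ }\SBr(\sop)
  \xrightarrow{\ \AJ\ }H_1(\surf)\to1
\]
is exact. Every connected component of $\FQuad(\sop)$ is simply connected,
and $\pi_0\FQuad(\sop)\cong H_1(\surf)$.
\end{theorem}

\topic{The exceptional torus}
The statement \cite[Thm.~1.1]{Q} makes no exception, but one is necessary.

\begin{theorem}\label{thm:2}
For the exceptional torus, $\Xi$ is not injective and no component of
$\FQuad(\sop)$ is simply connected. All other assertions of
Theorem~\ref{thm:1} remain true.
\end{theorem}

This surface has three decorations, whereas the presentation of the braid
twist group recalled in \cite[\S2.6]{Q} from \cite[Thm.~4.1]{QZ} requires at
least four. It must also be left out of the simple connectedness theorem
of \cite{KQ}.

\topic{Stability conditions}
By \cite[Thm.~1.1]{CHQ}, in the form quoted in \cite[\S5.2]{Q}, a component
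of $\FQuad(\sop)$ is isomorphic to the principal component of the stability
space of the associated 3-Calabi--Yau category. Hence that component is
simply connected precisely when $\sop$ is not the exceptional torus. Our
proofs do not use this isomorphism.

\subsection{Techniques}\

\topic{One linear system in two families} 
Fix a Riemann surface $X$ with its poles. Up to scale, a quadratic
differential is a divisor in a complete linear system $|L|$. Let
$U\subset|L|$ consist of the reduced divisors that avoid the poles. If $X$
and the poles move in Teichm\"uller space, then $U$ sweeps out the moduli
space, up to the framing at the boundary. If instead $L$ moves in the
universal cover of the Jacobian of $X$, then $U$ sweeps out a covering of a
configuration space. Both bases are Euclidean spaces, and
Theorem~\ref{thm:family} says that both total spaces have the same
fundamental group as $U$. The two results together give Theorem~\ref{thm:1}.

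\topic{Plane sections}
These families need not be fibre bundles. However, $\pi_1U$ is the
fundamental group of a general plane section of $U$, by Zariski's theorem.
By Riemann--Roch, a general plane misses all divisors at which local
triviality can fail, provided that $\deg L\ge2g+2$. Among surfaces of
positive genus, only the exceptional torus violates this inequality.

\topic{Earlier work}
The proof in \cite{Q} combines finite presentations of twist groups, flip
groupoids, tilting theory and the cell structure of the moduli space. None of
these appears here. In particular we make no statement about the flip
groupoid, which serves in \cite{Q} as an intermediate between the two ends of
the isomorphism $\pi_1\FQuad(\surfp)\cong\ker\AJ$.

The idea of computing $\pi_1$ of a discriminant complement as the kernel of
an Abel--Jacobi map is due to Dolgachev--Libgober \cite{DL}, who also use
plane sections. Shimada \cite{Sh1,Sh2} established such a description for a
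general line bundle of large degree, through a general homotopy exact
sequence for algebraic fibre spaces. Salter \cite{Sa} brought this approach
to strata of abelian differentials. These papers are the closest to ours in
method, but we do not use their theorems. We need a statement for every line
bundle, with points to be avoided and with a varying curve, and we prove it
directly in Section~\ref{sec:family}. In Section~\ref{sec:torus}, the passage
to a fixed elliptic curve and then to a hyperplane arrangement is the same as
in \cite{CHQY1}.

\subsection*{Convention}
\begin{itemize}
\item Homology has integer coefficients, and diffeomorphisms preserve
orientation.
\item A \emph{$k$-plane} is a projective subspace of complex dimension $k$.
\item We use standard facts on Teichm\"uller spaces \cite{H}, mapping class
groups \cite{FM} and Jacobians \cite{ACGH}. The other outside input is
Zariski's theorem, stated as Theorem~\ref{thm:Z}.
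\end{itemize}

%=========================================================
\section{Topological Abel--Jacobi maps and framed differentials}
%=========================================================
\subsection{Decorated marked surfaces with punctures}\label{sec:DMSp}\

We follow the setting of \cite{Q}. Let $\surf$ be a compact connected
oriented surface of genus $g$ with boundary components
$\partial_1,\dots,\partial_b$, where $b\ge1$. Each $\partial_j$ carries
$m_j\ge1$ marked points, and $m=\sum m_j$. The interior $\surf^\circ$ contains
a set $\odot$ of $p$ punctures and a disjoint set $\Delta$ of
\[
  w=4g-4+2p+2b+m\ \ge1
\]
decorations. We write $\sop$ for all these data and $\surfp$ for the data
without $\Delta$. Since $w\ge4g-1$, we have
\begin{equation}\label{eq:w}
  w\ge2g+2\qquad\text{unless}\qquad(g,w)=(0,1)\text{ or }(1,3).
\end{equation}
In both of these cases $w=2g+1$. The first forces $b=1$ and $p\le1$, and the
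second is the exceptional torus.

Let $\conf$ be the space of $w$-element subsets of
$\surf^\circ\setminus\odot$. The \emph{surface braid group} is
$\SBr(\sop)=\pi_1(\conf,\Delta)$. By the Birman exact sequence, it is the
kernel of $\MCG(\sop)\to\MCG(\surfp)$. The strands of a braid form a
$1$-cycle in $\surf$, with the punctures filled in, and its class defines the
\emph{Abel--Jacobi map} $\AJ\colon\SBr(\sop)\to H_1(\surf)$. This map is
surjective, as one sees by pushing a single decoration along loops.

Let $\phi$ be a quadratic differential on a compact Riemann surface $X$ of
genus $g$ with $w$ simple zeros, $p$ double poles and further poles $q_j$ of
order $m_j+2$. At $q_j$ there are $m_j$ directions along which horizontal
trajectories arrive. An \emph{$\surfp$-framing} is an isotopy class of
diffeomorphisms from $\surf$ to the real blow-up of $X$ at the $q_j$, taking
the marked points to these directions and the punctures to the double poles.
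An \emph{$\sop$-framing} also takes $\Delta$ to the zeros. Isotopies must
respect the same conditions. The moduli spaces of framed differentials are
$\FQuad(\surfp)$ and $\FQuad(\sop)$. By the Birman sequence,
\begin{equation}\label{eq:cover}
  \FQuad(\sop)\to\FQuad(\surfp)
\end{equation}
is a principal $\SBr(\sop)$-covering. Its monodromy $\Xi$ sends a loop to the
braid traced by the zeros.

\subsection{Differentials as divisors}\label{sec:div}\

Collapse each $\partial_j$ to a point $q_j$ and put
$P=\{q_1,\dots,q_b\}\cup\odot$. Let $\Teich$ be the Teichm\"uller space of
the resulting closed surface, marked at $P$. It is a complex manifold
homeomorphic to a Euclidean space, and it carries a universal family
$(X_t,P_t)$. In the \emph{unstable case}, where $g=0$ and $b+p\le2$, we take
$\Teich$ to be a point, with $X_t=\PP^1$, $q_1=\infty$ and
$P_t\subset\{0,\infty\}$. The line bundle
\[
  L_t=\omega_{X_t}^{2}\Big(\sum_{j}(m_j+2)\,q_j+\sum_{x\in\odot}2x\Big)
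\]
has degree $w$. Put
\begin{equation}\label{eq:U}
  U_t=\{D\in|L_t| : D\text{ is reduced and disjoint from }P_t\},
\end{equation}
and let $\UU$ be the total space of the $U_t$ over $\Teich$. A section $\phi$
of $L_t$ has the required zeros and poles exactly when its divisor
$\dv\phi$, as a section of $L_t$, lies in $U_t$.

Since $\Teich$ is contractible, we can make two choices smoothly in $t$.
\begin{itemize}
\item We choose a nonzero tangent vector at each $q_j$. In a local coordinate
$z$ at $q_j$ for which this vector is $\partial/\partial z$, write
$\phi=(a_jz^{-m_j-2}+\cdots)\,dz^2$. The ratios $a_j/a_1$ are then functions
$\UU\to\CC^*$.
\item We identify the real blow-up of $X_t$ with $\surfp$, compatibly with
the marking, so that the marked points of $\partial_j$ become the directions
$\arg z\in(2\pi/m_j)\ZZ$. This gives a map $\zeta\colon\UU\to\conf$,
$(t,D)\mapsto D$.
\end{itemize}
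Let $\UUh\to\UU$ be the $\ZZ^{b-1}$-covering obtained by choosing logarithms
of $a_2/a_1,\dots,a_b/a_1$.

\begin{lemma}\label{lem:frame}
There is a homotopy equivalence $\FQuad(\surfp)\simeq\UUh$ under which $\Xi$
is induced by $\UUh\to\UU\xrightarrow{\zeta}\conf$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the space of tuples $(t,\phi,\ell_1,\dots,\ell_b)$ with
$\dv\phi\in U_t$ and $e^{\ell_j}=a_j$. Rescaling $\phi$ shows that
$\mathcal Q\cong\CC\times\UUh$. The distinguished directions of $\phi$ at
$q_j$ are $\arg z\in(\Im\ell_j+2\pi\ZZ)/m_j$. So our identification of the
blow-up becomes a framing once we twist a collar of each $\partial_j$ through
the angle $\Im\ell_j/m_j$. This defines a map $\mathcal Q\to\FQuad(\surfp)$.
The collars can be taken too thin to contain a zero, which gives the claim
about $\Xi$.

In the stable case, the framings that induce a given Teichm\"uller marking
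form a torsor under the group $\ZZ^b$ generated by the one-step rotations of
the boundary components. The $j$-th rotation corresponds to
$\ell_j\mapsto\ell_j+2\pi\mai$. So our map is an isomorphism between two
coverings of the space of pairs $(t,\phi)$.

In the unstable case, a framed differential has a unique coordinate on
$\PP^1$ with the following properties: $q_1=\infty$; the other pole, or the
barycentre of the zeros if there is no other pole, is $0$; $a_1=1$; and a
fixed marked point of $\partial_1$ has argument $0$. The rest of the framing
is no information if $b=1$, and is the choice of $\ell_2$ if $b=2$. So our
map identifies $\FQuad(\surfp)$ with the slice of $\mathcal Q$ where
$\ell_1=0$ and, if $b+p=1$, the barycentre is $0$. This slice is a
deformation retract of $\mathcal Q$.
\end{proof}

%=========================================================
\section{Families of linear systems and plane sections}\label{sec:family}
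%=========================================================

In this section $B$ is any complex manifold homeomorphic to $\RR^d$. Over $B$
we are given a holomorphic family $X_t$ of compact Riemann surfaces of genus
$g$, finitely many disjoint holomorphic sections with union $P_t\subset X_t$,
and a holomorphic family $L_t$ of line bundles of degree $w\ge2g+1$. As
$H^1(L_t)=0$, the linear systems $|L_t|$ form a holomorphic $\PP^r$-bundle
over $B$, where $r=w-g$. Define $U_t$ by \eqref{eq:U}, and write $U_V$ for
the total space of the $U_t$ over a subset $V\subset B$.

\begin{theorem}\label{thm:family}
The space $U_B$ is connected. For every $t\in B$, the map
$\pi_1U_t\to\pi_1U_B$ is surjective. It is bijective if $w\ge2g+2$.
\end{theorem}

To prove both assertions at once, fix $k\in\{1,2\}$ with $w\ge2g+k$. Call a
map of connected spaces \emph{good} if it is surjective on $\pi_1$ (when
$k=1$) or bijective on $\pi_1$ (when $k=2$).

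\begin{theorem}[Zariski \cite{Z}, Hamm--L\^e \cite{HL}]\label{thm:Z}
Let $U$ be the complement of a hypersurface in $\PP^r$, where $r\ge k$. For
all $k$-planes $\Pi$ in a dense subset of the Grassmannian, the inclusion
$U\cap\Pi\hookrightarrow U$ is good.
\end{theorem}

\subsection{Transverse planes}\

Fix $t_0\in B$, put $L=L_{t_0}$, and trivialize the $\PP^r$-bundle near
$t_0$. For a divisor $D=\sum n_ix_i$ in $|L|$, with distinct points $x_i$,
put
\[
  R=R(D)=D-\sum_{x_i\notin P_{t_0}}x_i .
\]
Choose disjoint discs centred at the $x_i$, with coordinates $z_i$ that vary
holomorphically with $t$. We require $P_t$ to meet the $i$-th disc exactly in
$z_i=0$ if $x_i\in P_{t_0}$, and to miss it otherwise. By Weierstrass
preparation, a pair $(t,D')$ near $(t_0,D)$ determines monic polynomials
$h_i(z_i)$ of degree $n_i$. If $x_i\notin P_{t_0}$, translate the roots of
$h_i$ so that their sum is zero. The coefficients that remain free define a
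holomorphic map $\nu_D$ from a neighbourhood of $(t_0,D)$ to $\CC^{\deg R}$.
It has three properties.

\begin{enumerate}
\item[(a)] Near $(t_0,D)$, the complement of $U_B$ is the zero set of
\[
  f=\prod_i\disc(h_i)\prod_{x_i\in P_{t_0}}h_i(0),
\]
which is a polynomial in $\nu_D$. On overlaps, two such functions $f$ differ
by a nowhere vanishing factor, since both come from reduced equations of the
same hypersurface in the relative symmetric power of the curve.

\item[(b)] Let the \emph{type} of a divisor record its multiplicity at each
point of $P_{t_0}$ and the unordered list of its other multiplicities. Near
$D$, the divisors in $|L|$ of the same type as $D$ are those where $\nu_D=0$.

\item[(c)] If $D=\dv s$, then the derivative of $\nu_D$ along $|L|$ at $D$
is, up to an isomorphism of the target, the restriction map
$H^0(L)/\CC s\to H^0(L|_R)$. Indeed, write
$s+\epsilon s'=u_\epsilon h_{i,\epsilon}$ near $x_i$, with $u_\epsilon$ a
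unit. Differentiating at $\epsilon=0$ gives
$s'\equiv u_0\dot h_i \pmod{z_i^{n_i}}$, and translating the roots changes
$\dot h_i$ only by a multiple of $z_i^{n_i-1}$.
\end{enumerate}

\begin{lemma}\label{lem:plane}
There is a $k$-plane $\Pi_0\subset|L|$ such that $\nu_D|_{\Pi_0}$ is a
submersion at $D$, for every $D\in\Pi_0$.
\end{lemma}

\begin{proof}
Let $R'\le R$ be effective of degree at most $k+1$. Then
$\deg L(-R')\ge2g-1$, so $H^1(L(-R'))=0$ and $H^0(L)\to H^0(L|_{R'})$ is
surjective. By (c), the derivative of $\nu_D$ along $|L|$ at $D$ has rank at
least $\min(\deg R,k+1)$.

The types divide $|L|$ into finitely many locally closed algebraic sets. By
(b), those with $\deg R\le k$ are locally regular level sets of the maps
$\nu_D$, and the others have codimension at least $k+1$. A general $k$-plane
misses the latter and, by Bertini's theorem, is transverse to the former.
\end{proof}

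In particular $\Pi_0$ meets $U_{t_0}$. As $t_0$ is arbitrary, every $U_t$ is
the complement of a hypersurface in $\PP^r$, and so is connected. The
projection $U_B\to B$ is open, so $U_V$ is connected for every connected open
set $V$.

\begin{lemma}\label{lem:trivial}
Over some neighbourhood of $t_0$, the spaces $Y_t=U_t\cap\Pi_0$ form a
trivial fibre bundle and every inclusion $Y_t\hookrightarrow U_t$ is good.
\end{lemma}

\begin{proof}
We follow the proof of Ehresmann's theorem, and let the plane vary too. Let
$N$ be a small coordinate cube around $(t_0,\Pi_0)$ in the product of $B$
with the Grassmannian of $k$-planes. The projection
\[
  \rho\colon I=\{(t,\Pi,D):(t,\Pi)\in N,\ D\in\Pi\}\to N
\]
is a proper submersion. By Lemma~\ref{lem:plane}, the map $(\rho,\nu_D)$ is a
submersion near each point $(t_0,\Pi_0,D)$ of the central fibre. After
shrinking $N$, these neighbourhoods cover $I$. On each of them, a real
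coordinate vector field of $N$ has a lift that annihilates $\nu_D$, and hence
$f$.

Patch these lifts by a partition of unity. By (a), the resulting lift $\xi$
satisfies $\xi f=\lambda f$ locally, for a smooth function $\lambda$. This is
a linear differential equation along flow lines, so the flow of $\xi$
preserves the locus $f\ne0$. Composing the flows for the different
coordinates trivializes the family $U_t\cap\Pi$ over $N$.

Given $t$, choose $\Pi$ with $(t,\Pi)\in N$ for which
$U_t\cap\Pi\hookrightarrow U_t$ is good, using Theorem~\ref{thm:Z}. Move
$\Pi_0$ to $\Pi$ with $t$ fixed. The trivialization shows that
$Y_t\hookrightarrow U_t$ is homotopic to
$Y_t\cong U_t\cap\Pi\hookrightarrow U_t$, and so it is good.
\end{proof}

\subsection{From planes to fibres}\

\begin{lemma}\label{lem:local}
The point $t_0$ has a neighbourhood in which every contractible open set $V$
has the following property: $U_t\hookrightarrow U_V$ is good for all
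$t\in V$.
\end{lemma}

\begin{proof}
Pick $o\in Y_{t_0}$, and shrink the neighbourhood in Lemma~\ref{lem:trivial}
so that $o\in Y_t$ for all its points $t$. We regard $U_V$ as an open subset
of $V\times\PP^r$ and use the contractible set $V\times\{o\}$ as base point.
Let $G=\pi_1(U_V\cap(V\times\Pi_0))$. Then $\pi_1Y_t=G$ for every $t\in V$.

A \emph{chart} consists of a product of open balls $V'\times O\subset U_V$
and a path $\gamma$ in $\PP^r$ from $o$ to a point of $O$, such that
$V'\times\gamma\subset U_V$. Charts cover $U_V$, because each $U_t$ is
connected. A point $(t,D)$ of a chart has a \emph{tail}, which is the path in
$U_t$ that runs from $o$ along $\gamma$ and then within $O$ to $D$. It is
unique up to homotopy. If $(t,D)$ lies in two charts, its two tails form a
loop $c(t,D)\in\pi_1U_t$.

\emph{Surjectivity.} Cut a loop in $U_V$ into arcs that each lie in a chart.
Such an arc, together with the tails at its two ends, can be contracted
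through $O$ and along $\gamma$ to a path in $V\times\{o\}$. So the loop is a
product of loops $c(t,D)$. Each of these is homotopic into $Y_t$, by
Lemma~\ref{lem:trivial}. Hence $G\to\pi_1U_V$ is surjective, and it factors
through every $\pi_1U_t$.

\emph{Injectivity for $k=2$.} Now $\pi_1U_t=G$ for every $t$, so $c(t,D)$ is
an element of $G$. It is clearly locally constant in $D$. It is also locally
constant in $t$: a homotopy in $U_t$ from this loop to a loop in $\Pi_0$ has
compact image, so it lies in $U_{t'}$ for all $t'$ near $t$.

Let $E$ be the union of the universal covers of the $(U_t,o)$. Tails
trivialize $E$ over each chart, with the locally constant transition
functions $c$. So $E$ is a covering space of $U_V$. A loop in $U_t$ that is
null-homotopic in $U_V$ therefore lifts to a closed loop in the universal
cover of $U_t$, and is null-homotopic in $U_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}\

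Identify $B$ with $\RR^d$, where we may assume $d>0$. A \emph{box} is a
product of bounded open intervals. Call a box $V$ good if
$U_t\hookrightarrow U_V$ is good for every $t\in V$. Suppose that a box $V$
is the union of two good boxes $V'$ and $V''$ whose intersection is also
good. By van Kampen's theorem, based in a fibre over $V'\cap V''$, the
inclusions of $U_{V'}$ and $U_{V''}$ in $U_V$ are good. So $V$ is good.

Suppose that some box is not good. Cover it by the two boxes obtained by
keeping the first or the last two thirds of its longest side. One of these
two boxes, or their intersection, is not good. Repeating this gives nested
boxes that are not good and shrink to a point, contrary to
Lemma~\ref{lem:local}. So all boxes are good. The theorem follows, since
$\RR^d$ is an increasing union of boxes. \qed

%=========================================================
\section{The fundamental group of the moduli space}\label{sec:main}
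%=========================================================

We return to the notation of \S\ref{sec:div}. Fix $t_0\in\Teich$ and write
$X,P,L,U$ for the objects over $t_0$. We identify $\surf^\circ$ with
$X\setminus\{q_1,\dots,q_b\}$, so that $\zeta|_U$ is the inclusion
$U\subset\conf$. Let
\[
  \Lambda=\ker\big(H_1(\surf)\to H_1(X)\big).
\]
This group is generated by the small positive loops $c_j$ around the $q_j$,
with the single relation $\sum c_j=0$. Thus $c_2,\dots,c_b$ is a basis.

\subsection{The two families}\

\begin{proposition}\label{pp:two}
The map $\zeta_*\colon\pi_1\UU\to\SBr(\sop)$ has image $\AJ^{-1}(\Lambda)$.
It is injective unless $\sop$ is the exceptional torus.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:family} twice. The first family is the one over
$B=\Teich$, with total space $\UU$.

For the second, keep $(X,P)$ fixed. Let $B=\CC^g$ be the universal cover of
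$\Pic^w(X)$, with the pullback of a Poincar\'e bundle. The total space $\UU'$
is then the pullback of this universal cover along the map
\[
  \conf\to\Pic^w(X),\qquad D\mapsto\mathcal O_X(D).
\]
This map is given by summing abelian integrals over the points of $D$. So on
fundamental groups it is $\AJ$ followed by
$H_1(\surf)\to H_1(X)=\pi_1\Pic^w(X)$. Hence $\pi_1\UU'=\AJ^{-1}(\Lambda)$.

Both families have $U$ as a fibre, and we obtain surjections
\[
  \pi_1\UU\twoheadleftarrow\pi_1U\twoheadrightarrow
  \pi_1\UU'=\AJ^{-1}(\Lambda).
\]
The right one is the left one followed by $\zeta_*$. Both are bijective if
$w\ge2g+2$. They are also bijective if $(g,w)=(0,1)$, because then both bases
are points. By \eqref{eq:w}, only the exceptional torus remains.
\end{proof}

\begin{lemma}\label{lem:wind}
For every loop $\gamma$ in $\UU$,
\[
  \AJ(\zeta_*\gamma)=\sum_{j=2}^b\wind_\gamma(a_j/a_1)\,c_j ,
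\]
where $\wind$ is the winding number about $0$.
\end{lemma}

\begin{proof}
Both sides are homomorphisms to an abelian group. The group $\pi_1\UU$ is a
quotient of $\pi_1U$. As $|L|$ is simply connected, $\pi_1U$ is normally
generated by the boundaries of arbitrarily small discs transverse to
$|L|\setminus U$. So let $\gamma$ bound such a disc, and lift the disc to a
family $\phi_s$ of sections of $L$.

The zeros of $\phi_s$ stay near the points of $\dv\phi_0$. Hence
$\AJ(\zeta_*\gamma)=\sum_{j=1}^b e_jc_j$, where $e_j$ is the winding number
of the product of the zeros near $q_j$, in a coordinate centred at $q_j$. By
Weierstrass preparation, this product is $a_j(\phi_s)$ times a function with
no zero on the disc. So $e_j=\wind_\gamma a_j(\phi_s)$, and the formula
follows from $\sum c_j=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof}\

Let $\sop$ be any DMSp. By Lemma~\ref{lem:wind}, the monodromy of the
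covering $\UUh\to\UU$ is
\[
  \AJ\circ\zeta_*\colon\pi_1\UU\to\Lambda\cong\ZZ^{b-1}.
\]
It is surjective, by Proposition~\ref{pp:two} and the surjectivity of $\AJ$.
So $\UUh$ is connected and $\pi_1\UUh=\zeta_*^{-1}(\ker\AJ)$. By
Lemma~\ref{lem:frame} and Proposition~\ref{pp:two}, the space
$\FQuad(\surfp)$ is connected and
\[
  \operatorname{im}\Xi=\ker\AJ,\qquad\ker\Xi\cong\ker\zeta_* .
\]
Now \eqref{eq:cover} is a principal covering with monodromy $\Xi$. So its
components correspond to $\SBr(\sop)/\operatorname{im}\Xi\cong H_1(\surf)$,
and each has fundamental group $\ker\Xi$. By Proposition~\ref{pp:two}, this
group is trivial unless $\sop$ is the exceptional torus. \qed

We also recover the description of $\ker\AJ$ as the mixed twist group
of \cite{Q}.

\begin{corollary}
The group $\ker\AJ$ is generated by the braid twists together with the
L-twists, that is point pushes, along loops enclosing a single puncture.
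\end{corollary}

\begin{proof}
The manifold $\Sym^w\surf^\circ$ has fundamental group $H_1(\surf)$. This is
classical for $w\ge2$, and $\surf$ is a disc for $w=1$. The inclusion
$\conf\subset\Sym^w\surf^\circ$ induces $\AJ$. Its complement consists of the
diagonal and the hypersurfaces $\{D:x\in D\}$ for $x\in\odot$. So $\ker\AJ$
is generated by the meridians of these hypersurfaces, which are the twists in
the statement.
\end{proof}

%=========================================================
\section{The exceptional torus}\label{sec:torus}
%=========================================================

We prove Theorem~\ref{thm:2}. By \S\ref{sec:proof}, it remains to show that
$\zeta_*$ is not injective.

Here $X$ is an elliptic curve with origin $q_1$, and $L=\mathcal O_X(3q_1)$.
By Abel's theorem, $U$ consists of the unordered triples of distinct nonzero
points of $X$ with sum zero. This description uses only the group law, so
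real linear maps between marked tori give $\UU\cong\Teich\times U$. It
therefore suffices to find a loop that is essential in $U$ and
null-homotopic in $\conf$.

Write $X=\CC/\Omega$, scaled so that all nonzero vectors of the lattice
$\Omega$ have length greater than $4$. Then $U$ is covered by
\[
  \widetilde U=\{(x,y,z)\in\CC^3 : x+y+z=0,\ \text{and }0,x,y,z
  \text{ are distinct modulo }\Omega\}.
\]
Let $\gamma$ be the loop in $\CC^*$ that runs along the real axis from $1$ to
$1/4$, goes once around the circle of radius $1/4$ about $0$, and returns.
Note that $|\gamma|\le1$, $|\Im\gamma|\le1/4$ and $\Re\gamma\ge-1/4$. Consider
the loops
\[
  \alpha=(-2\gamma,\ \gamma+\mai,\ \gamma-\mai),\qquad
  \beta=(-2,\ 1+\mai\gamma,\ 1-\mai\gamma).
\]
They lie in $\widetilde U$ and have the same base point. Here and below all
coordinates have modulus at most $2$, so points that are distinct in $\CC$
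are distinct in $X$.

\topic{The loops do not commute in $U$}
The function $(y-z)/(y+z)$ maps $\widetilde U$ to $\CC\setminus\{0,1\}$. It
sends $\alpha$ to $\mai/\gamma$ and $\beta$ to $\mai\gamma$. These are simple
loops around $\infty$ and $0$, joined to $\mai$ along opposite parts of the
imaginary axis. They freely generate $\pi_1(\CC\setminus\{0,1\},\mai)$. So
the commutator $[\alpha,\beta]$ is nontrivial in $\pi_1\widetilde U$, and
hence in $\pi_1U$.

\topic{The loops commute in $\conf$}
In $\conf$ the sum of the three points is unconstrained. The straight line
homotopy takes $\alpha$ to $\alpha'=(-2\gamma,\ 1+\mai,\ 1-\mai)$. It stays in
$\conf$, because throughout it $x\ne0$, $|\Im x|\le1/2$, $\Im y\ge3/4$ and
$\Im z\le-3/4$. The loops $\alpha'$ and $\beta$ are the two axes of the torus
\[
  (s,s')\mapsto\big(-2\gamma(s),\ 1+\mai\gamma(s'),\ 1-\mai\gamma(s')\big).
\]
This torus lies in $\conf$, because on it $x\ne0$, $y\ne z$, $\Re x\le1/2$
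and $\Re y,\Re z\ge3/4$. So $[\alpha,\beta]$ is a nontrivial element of
$\ker\zeta_*$. \qed

%=========================================================
\end{document}
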